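# Counting multilinear monomials with a palindrome

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt proved that the sum of the multilinear coefficients of a black-box form of degree $d$ with nonnegative coefficients can be approximated in time $O^*(4.075^d)$ and polynomial space. We give a short, self-contained proof that uses no Waring decompositions. A generating function of the values of the form is a palindromic polynomial, so only half of its coefficients need to be computed. A small change to this generating function also lowers the base to $4.067$.

## 1. Introduction

Let $f\in\mathbb R[x_1,\dots,x_n]$ be homogeneous of degree $d$, where $1\le d\le n$. Let $N$ be the sum of the coefficients of its multilinear monomials. In Pratt's notation, $N=e_{n,d}(\partial\mathbf x)f$, where $e_{n,d}$ is the elementary symmetric polynomial. The main theorem of [12] is the following.

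**Theorem 1 (Pratt).** *Let $f$ have nonnegative coefficients and be given as a black box. Let $s$ be the maximum bit complexity of $f$ on $\{\pm1\}^n$. There is a randomized algorithm that, given $0<\varepsilon<1$, outputs a number $Z$ such that*
$$(1-\varepsilon)N<Z<(1+\varepsilon)N$$
*with probability at least $2/3$. (If $N=0$, it outputs $0$.) It runs in time $4.075^d\,\varepsilon^{-2}\log(2/\varepsilon)\,\mathrm{poly}(n,s)$ and space $\mathrm{poly}(n,s,\log(1/\varepsilon))$.*

Like Pratt's algorithm, ours adds the answers of the black box exactly. We therefore take them to be binary numerals of at most $s$ digits, possibly with a binary point. Any other common denominator works equally well. With unit-cost arithmetic, arbitrary real values are allowed.

### Previous work

Color coding is due to Alon, Yuster and Zwick [2]. Alon et al. [1] used it for approximate counting, with base $2e$. Hüffner, Wernicke and Zichner [6] showed that using more than $d$ colors speeds up detection.

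The only proof of Theorem 1 that I know is Pratt's. He colors the variables at random with $m=\lceil1.55d\rceil$ colors. The difficult step is to sum the coefficients of the colorful monomials using only $\sum_{j\le d/2}\binom mj$ queries. It rests on four results:

1. Fischer's decomposition of $x_1\cdots x_d$ into powers of linear forms [5].
2. Lee's explicit decomposition of $e_{m,d}$ for odd $d$. This is a formula with binomial weights, verified by induction on $m$ from a symmetrized form of Fischer's identity [8, §2].
3. A second formula for even $d$, obtained by differentiating the first [8, §4].
4. The apolarity pairing, which turns such decompositions into evaluation formulas [12, §2].

Faster algorithms are known when the input is not a black box. Lokshtanov, Saurabh and Zehavi [10] obtain $O^*(3.841^d\varepsilon^{-6})$ for monotone circuits. For counting paths, time $O^*(4^{d+o(d)})$ is possible in polynomial space [9]. Koana [7] and Panolan, Saurabh, Zehavi and Xue [11] recently reached $O^*(2^d)$ for paths, using exponential space. For general circuits, Arvind et al. [3] detect multilinear monomials in time $O^*(4.32^d)$ and polynomial space without Lee's identities. None of these results implies Theorem 1, and $4.075$ is still the black-box base cited in [7].

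### What is new

**A simpler proof (Section 2).** All four results above are replaced by Lemma 2, whose proof is one application of the distributive law. There are no weights to guess, no induction, no separate cases for odd and even $d$, and no differential operators. Each trial of the algorithm consists of additions, subtractions and one division by $2^d$. Section 2 proves all of Theorem 1, quoting only Chebyshev's inequality.

**Two by-products (Section 3).** The Waring rank upper bounds of Lee and Pratt follow from the lemma. A small change to the lemma improves the base from $4.075$ to $4.067$. To my knowledge, this is the first improvement in the black-box model.

The random coloring with $1.55d$ colors, the query points and the use of Chebyshev's inequality are retained from [12]. The product in the proof of Lemma 2 is the classical generating function of the Krawtchouk polynomials. Recovering a palindromic polynomial from half of its coefficients is also an old device, used for example for zeta functions of curves. The contribution is to apply these two facts to this problem.

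## 2. Proof of Theorem 1

### 2.1 One coloring

Fix $m\ge d$ and a coloring $h:[n]\to[m]$ of the variables. Call a monomial $x_{i_1}\cdots x_{i_d}$ *colorful* if $h(i_1),\dots,h(i_d)$ are distinct. A colorful monomial is necessarily multilinear. Let $Y_h$ be the sum of the coefficients of the colorful monomials of $f$.

For $I\subseteq[m]$, let $\sigma_I\in\{\pm1\}^n$ be the point whose $i$th coordinate is $-1$ exactly when $h(i)\in I$.

**Lemma 2.** *For every form $f$ of degree $d$, the power series*
$$Q(z)=\frac{1}{(1-z)^{m-d}}\sum_{I\subseteq[m]}(-z)^{|I|}f(\sigma_I)\tag{1}$$
*is a polynomial $q_0+q_1z+\dots+q_dz^d$ with $q_j=q_{d-j}$ for all $j$, and $Q(1)=2^dY_h$.*

*Proof.* The claims are linear in $f$, so let $f$ be a monomial. Suppose $k_c$ of its $d$ factors have color $c$, and let $t$ be the number of colors for which $k_c$ is odd. Since $f(\sigma_I)=\prod_{c\in I}(-1)^{k_c}$, the sum in (1) equals
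$$\prod_{c=1}^m\bigl(1-(-1)^{k_c}z\bigr)=(1+z)^t(1-z)^{m-t}.$$
Hence
$$Q(z)=(1+z)^t(1-z)^{d-t}.\tag{2}$$
Because $\sum_c k_c=d$, the exponent $d-t$ is nonnegative and even. So $Q$ is a polynomial and $z^dQ(1/z)=Q(z)$. Moreover, $d-t=0$ exactly when $f$ is colorful. Thus $Q(1)=2^d$ if $f$ is colorful, and $Q(1)=0$ otherwise. ∎

Dividing a power series by $1-z$ replaces its coefficients by their prefix sums. So the following procedure computes $Y_h$.

> 1. For $0\le j\le d/2$, compute $(-1)^j\sum_{|I|=j}f(\sigma_I)$.
> 2. Replace this list by its prefix sums, $m-d$ times. The result is $q_0,\dots,q_{\lfloor d/2\rfloor}$.
> 3. Complete the list using $q_{d-j}=q_j$, and return $(q_0+\dots+q_d)/2^d$.

For example, let $d=2$ and $m=3$. A colorful monomial gives $(1,1)\to(1,2)\to(1,2,1)$, and the procedure returns $1$. Any other monomial gives $(1,-3)\to(1,-2)\to(1,-2,1)$, and it returns $0$.

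The procedure makes $B=\sum_{j\le d/2}\binom mj$ queries.

### 2.2 Random colorings

Let $m=\lceil1.55d\rceil$ and choose $h$ uniformly at random. Each multilinear monomial is colorful with probability
$$p=\prod_{i=0}^{d-1}\Bigl(1-\frac im\Bigr),$$
so $\mathbb E\,Y_h=pN$. The coefficients of $f$ are nonnegative, so $0\le Y_h\le N$. Therefore
$$\operatorname{Var}Y_h\le\mathbb E\,Y_h^2\le N\cdot\mathbb E\,Y_h=pN^2.$$

The algorithm outputs the average $Z$ of $Y_h/p$ over $M=\lceil4/(p\varepsilon^2)\rceil$ independent colorings. If $N=0$, then $Z=0$. Otherwise, Chebyshev's inequality gives
$$\Pr\bigl[\,|Z-N|\ge\varepsilon N\,\bigr]\le\frac1{pM\varepsilon^2}\le\frac14 .$$

### 2.3 The cost

A left Riemann sum of an increasing function is at most its integral, so
$$\ln\frac1p\le d\int_0^1-\ln\Bigl(1-\frac u{1.55}\Bigr)\,du=d\Bigl(1-0.55\ln\frac{31}{11}\Bigr)<0.43015\,d .$$
By the binomial theorem and $m<1.55d+1$,
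$$B\le\sum_{I\subseteq[m]}2.1^{\,d/2-|I|}=2.1^{\,d/2}\Bigl(\frac{31}{21}\Bigr)^m<2e^{0.97464\,d}.$$
Since $M\le5/(p\varepsilon^2)$ and $\ln4.075>1.40487$, the total number of queries is
$$MB<10\,\varepsilon^{-2}e^{1.40479\,d}<10\cdot4.075^d\,\varepsilon^{-2}.\tag{3}$$

The colorings and the sets $I$ are generated one at a time. A trial stores $O(d)$ numbers. These have $O(s+d\log(d+1))$ bits, because each round of prefix sums multiplies the largest absolute value by at most $d+1$. So a trial takes time $B\cdot\mathrm{poly}(n,s)$. The running total and the trial counter need only $O(\log M)=O(d+\log(2/\varepsilon))$ further bits. With (3), this gives the stated time and space bounds.

If only fair random bits are available, draw the colors by rejection sampling. Stop and output $0$ once the time exceeds twelve times the bound on its expectation. The failure probability is then at most $1/4+1/12=1/3$. This proves Theorem 1. ∎

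## 3. Two by-products

Nothing in this section is needed for Theorem 1.

### 3.1 The Waring rank bounds

The *Waring rank* of a form of degree $d$ is the least number of $d$th powers of complex linear forms that sum to it. Let $A^\varepsilon(n,d)$ be the least Waring rank of a multilinear form of degree $d$ in $n$ variables whose $\binom nd$ coefficients all lie in $[1-\varepsilon,1+\varepsilon]$.

**Corollary 3 (Lee [8]; Pratt [12]).** *The Waring rank of $e_{n,d}$ is at most $\sum_{j\le d/2}\binom nj$. For $n\ge2$ and $0<\varepsilon<1$, we have $A^\varepsilon(n,d)=O(4.075^d\varepsilon^{-2}\log n)$.*

*Proof.* The procedure of Section 2.1 is linear. So $Y_h=\sum_{|I|\le d/2}w_If(\sigma_I)$ for some numbers $w_I$ that do not depend on $f$. Taking $f(x)=\langle u,x\rangle^d/d!$ gives the identity
$$\sum_{\substack{S\subseteq[n],\ |S|=d\\ h\text{ injective on }S}}\ \prod_{i\in S}u_i=\frac1{d!}\sum_{|I|\le d/2}w_I\langle u,\sigma_I\rangle^d .\tag{4}$$
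For the first claim, take $m=n$ and let $h$ be the identity.

For the second, take $m=\lceil1.55d\rceil$. Sum (4) over $L=\lceil3\ln(4n^d)/(p\varepsilon^2)\rceil$ random colorings and divide by $pL$. By the Chernoff bound, each multilinear coefficient lies outside $[1-\varepsilon,1+\varepsilon]$ with probability at most $2e^{-\varepsilon^2pL/3}\le n^{-d}/2$. So some choice of colorings works for all of them. The resulting form has rank at most
$$LB=O\bigl(d\,e^{1.40479d}\varepsilon^{-2}\log n\bigr)=O(4.075^d\varepsilon^{-2}\log n).\qquad∎$$

### 3.2 A smaller base

Pratt chose the ratio $1.55$ to minimize his bound, and Lee showed that the first bound in Corollary 3 is tight for odd $d$. We gain by counting slightly fewer monomials in each trial, which lets us skip many queries.

**Theorem 4.** *Theorem 1 holds with $4.067$ in place of $4.075$.*

We use the following case of the local central limit theorem [4, §3.5]. Let $X_1,X_2,\dots$ be independent copies of a bounded integer random variable with mean $\mu$ whose support contains two consecutive integers. Then $\Pr[X_1+\dots+X_b=d]=\Theta(b^{-1/2})$ as $b\to\infty$, for integers $d=b\mu+O(1)$.

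*Proof.* Put $\mu=2532/665$ and $b=\lceil d/\mu\rceil$. Use $m=6b\ge d$ colors, divided into $b$ blocks of six. Call a monomial *good* if it is colorful and does not use all six colors of any block. Let $\widetilde Y_h$ be the sum of the coefficients of the good monomials of $f$.

*The palindrome.* Define $\widetilde Q$ by (1), with $(-z)^{|I|}$ replaced by
$$W_I(z)=(-1)^{|I|}\prod_{\text{blocks }C}\bigl(z^{|I\cap C|}-z^3\bigr).$$
When $f$ is a monomial, the sum over $I$ factors over the blocks. Keep the notation $k_c$ and $t$ from Lemma 2. A block containing $a$ colors with $k_c$ odd contributes $F(z)-z^3F(1)$, where $F(z)=(1+z)^a(1-z)^{6-a}$. Here $F(1)=0$ unless $a=6$. So if exactly $r$ blocks have $a=6$, then (2) becomes
$$\widetilde Q(z)=\bigl((1+z)^6-64z^3\bigr)^r(1+z)^{t-6r}(1-z)^{d-t}.$$
This is again a palindromic polynomial of degree $d$. Its value at $1$ is $2^d$ if $t=d$ and $r=0$, that is, if the monomial is good. Otherwise the value is $0$. By linearity, for every $f$, steps 2 and 3 of the procedure recover $\widetilde Y_h$ from the coefficients of degree at most $d/2$ in $\sum_IW_I(z)f(\sigma_I)$.

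*Queries per trial.* If $I$ meets some block in exactly three colors, then $W_I=0$. Also, $W_I$ is divisible by $z^{v(I)}$, where $v(I)=\sum_C\min(|I\cap C|,3)$. So we only need the sets $I$ that meet no block in exactly three colors and satisfy $v(I)\le d/2$.

Backtracking over the blocks lists these sets with polynomial delay and space, since every partial choice within the budget can be completed by empty sets. A block has $22$ subsets of size greater than three. So for $0<x\le1$, the number of sets we need is
$$\widetilde B\le x^{-d/2}(1+6x+15x^2+22x^3)^b.$$
Taking $x=4/7$ gives $\widetilde B\le(7/4)^{d/2}(4607/343)^b$.

*Number of trials.* Under a random coloring, each multilinear monomial is good with probability
$$\tilde p=\frac{d!}{m^d}\,[y^d]\bigl((1+y)^6-y^6\bigr)^b ,$$
where $[y^d]$ extracts the coefficient of $y^d$. This number is computable in polynomial time, and it is positive because $d\le5b$.

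Let $X_1,\dots,X_b$ be independent, with $\Pr[X_i=j]=\binom6j2^j/665$ for $0\le j\le5$. Their mean is $\mu$, and $|d-b\mu|\le\mu$. Hence
$$[y^d]\bigl((1+y)^6-y^6\bigr)^b=665^b\,2^{-d}\Pr[X_1+\dots+X_b=d]=\Omega\bigl(665^b\,2^{-d}d^{-1/2}\bigr).$$
Using $d!\ge(d/e)^d$ and $m^d\le e^\mu(6d/\mu)^d$, we obtain
$$1/\tilde p=O\bigl(\sqrt d\,(12e/\mu)^d\,665^{-b}\bigr).$$

*Total cost.* Since $b\ge d/\mu$, the two bounds give $\widetilde B/\tilde p=O(\sqrt d\,\gamma^d)$, where
$$\ln\gamma=\Bigl(1+\ln\frac{6\sqrt7}{\mu}\Bigr)-\frac1\mu\ln\frac{343\cdot665}{4607}<2.42774-1.02486=1.40288 .$$
As $\ln4.067>1.40290$, we have $\widetilde B/\tilde p=O(4.067^d)$. Finally, $0\le\widetilde Y_h\le N$ and $\mathbb E\,\widetilde Y_h=\tilde pN$, and the coefficients of each $W_I$ have $O(d)$ bits. So Section 2.2 and the time and space accounting of Section 2.3 apply with $\widetilde Y_h,\tilde p,\widetilde B$ in place of $Y_h,p,B$. ∎
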